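\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bdel}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Fefferman's expansion for $p$-Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary singularity of the $p$-Bergman kernel of a smooth strongly pseudoconvex domain for all $0<p<\infty$. It differs from the Bergman kernel by a function that is bounded independently of $p$, so it obeys Fefferman's expansion through the logarithmic term. The proof rests on a sub-mean inequality for the Berezin transform on domains close to the ball. We also extend the Tian--Catlin--Zelditch expansion to $L^p$ norms.
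\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain and let $0<p<\infty$. The \emph{$p$-Bergman kernel} of $\Omega$ is
\[
K_{\Omega,p}(z)=\sup\Big\{|f(z)|^p:\ f\in\mathcal O(\Omega),\ \int_\Omega|f|^p\,dV\le1\Big\}.
\]
For $p=2$ it is the diagonal $K_\Omega(z)=K_\Omega(z,z)$ of the Bergman kernel, whose boundary behavior is described by Fefferman's theorem \cite{Fe}.

\begin{thm}[Fefferman]\label{fefferman}
Let $\Omega=\{r>0\}$ be a bounded strongly pseudoconvex domain with smooth defining function $r$. There are $\varphi,\psi\in C^\infty(\overline\Omega)$, with $\varphi>0$ on $\del\Omega$, such that $K_\Omega=\varphi\,r^{-n-1}+\psi\log r$.
\end{thm}

For $p\ne2$ the extremal problem is nonlinear, and for $p<1$ it is not convex. Chen and Zhang \cite{CZ} proposed to study the boundary behavior of $K_{\Omega,p}$ by comparison with $K_\Omega$. We solve this comparison problem for smooth strongly pseudoconvex domains.

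To treat all exponents at once we use two envelopes,
\[
K^-_\Omega(z)=\sup_{f\in\mathcal O(\Omega)}\frac{|e^{f(z)}|}{\int_\Omega|e^f|\,dV},\qquad
K^+_\Omega(z)=\sup_{u\in PSH(\Omega)}\frac{e^{u(z)}}{\int_\Omega e^u\,dV}.
\]
The second is the analogue for domains of Tsuji's supercanonical volume form \cite{Ts,BD}. Testing with $e^{f/p}$ and with $u=p\log|f|$ gives
\begin{equation}\label{sandwich}
K^-_\Omega\le K_{\Omega,p}\le K^+_\Omega,\qquad 0<p<\infty.
\end{equation}

\begin{thm}\label{main}
If $\Omega\subset\C^n$ is a bounded strongly pseudoconvex domain with smooth boundary, then $K^+_\Omega-K^-_\Omega$ is bounded on $\Omega$.
\end{thm}

Since \eqref{sandwich} includes $p=2$, we obtain:

\begin{cor}\label{expansion}
With $\Omega,r,\varphi,\psi$ as in Theorem \ref{fefferman}, there is $C=C(\Omega)$ such that
\[
\Big|K_{\Omega,p}(z)-\frac{\varphi(z)}{r(z)^{n+1}}-\psi(z)\log r(z)\Big|\le C
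\qquad\text{for all } z\in\Omega,\ 0<p<\infty.
\]
The same bound holds for $K^\pm_\Omega$.
\end{cor}

The error term cannot be replaced by $o(1)$ in general, as an annulus shows (Subsection \ref{annulus}). Theorem \ref{main} will follow from an exact statement for domains near the unit ball $\B$. Put $\rho_0(\zeta)=|\zeta|^2-1$.

\begin{thm}\label{ball}
There is $\eps_n>0$ with the following property. Let $\rho\in C^\infty(2\overline\B)$ be real with $\|\rho-\rho_0\|_{C^5}\le\eps_n$, let $D=\{\rho<0\}$, and let $a\in D$. Then $K_D(\cdot,a)$ has no zeros, and every integrable plurisubharmonic function $v$ on $D$ satisfies
\begin{equation}\label{jensen}
v(a)\le\int_Dv\,d\mu_a,\qquad d\mu_a=\frac{|K_D(\cdot,a)|^2}{K_D(a)}\,dV.
\end{equation}
Consequently $K^-_D=K_{D,p}=K^+_D=K_D$ for all $0<p<\infty$, and $(K_D(\cdot,a)/K_D(a))^{2/p}$ is the only minimizer of $\int_D|f|^p$ among holomorphic $f$ with $f(a)=1$.
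\end{thm}

There is a parallel result for a positive Hermitian holomorphic line bundle $(L,h)$ over a compact complex manifold $X$ of dimension $n$. Write $h=e^{-\phi}$ locally and $dV=(\frac i2\del\bdel\phi)^n/n!$. Define
\[
B_{k,p}(x)=\sup_{s\in H^0(X,L^k)}\frac{|s(x)|_{h^k}^p}{\int_X|s|^p_{h^k}\,dV},\qquad
S_t(x)=\sup_u\frac{e^{tu(x)}}{\int_Xe^{tu}\,dV},
\]
where $u$ ranges over the functions on $X$ for which $\phi+u$ is plurisubharmonic. The Tian--Catlin--Zelditch theorem \cite{Ti,Ca,Ze} gives a uniform expansion $B_{k,2}\sim(k/\pi)^n(1+b_1k^{-1}+b_2k^{-2}+\cdots)$.

\begin{thm}\label{bundle}
Let $0<p<\infty$, $m\ge1$ and $t=kp/2$. As $k\to\infty$, uniformly on $X$,
\[
B_{k,p}=\frac{t^n}{\pi^n}\Big(1+\sum_{j=1}^{m-1}\frac{b_j}{t^j}+O(t^{-m})\Big),
\]
with the same coefficients $b_j$. The function $S_t$ has this expansion as $t\to\infty$ through real values.
\end{thm}

Let us compare these statements with earlier work. Kernels with $p=2/m$ go back to Narasimhan and Simha \cite{NS}. On bounded pseudoconvex domains, $K_{\Omega,p}$ is an exhaustion for $0<p<2$ by Ning, Zhang and Zhou \cite{NZZ}. If the boundary is $C^2$, Chen and Zhang \cite{CZ} compared $K_{\Omega,p}$ with $K_\Omega$ and deduced that it is an exhaustion for $2\le p<2+2/n$. Regularity in $z$ and dependence on $p$ are studied in \cite{CX,Li}. Chen and Yang \cite{CY} proved that $K_{\Omega,p}$ has a limit as $p\to0$. Our constant does not depend on $p$, so Corollary \ref{expansion} also covers their zero-order kernel. We know of no earlier result that gives the lower order singular terms for $p\neq2$ on a general strongly pseudoconvex domain.

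The closest precedent is \cite[Proposition 3.3]{CZ}. It implies that if $\Omega$ is simply connected and $K_\Omega(\cdot,z)$ has no zeros, then $K_{\Omega,p}(z)=K_\Omega(z)$ for $p\ge2$. Greene and Krantz \cite{GK} proved that the kernel has no zeros on domains close to the ball. Together these give the equality $K_{D,p}=K_D$ in Theorem \ref{ball} for $p\ge2$, and convexity extends it to $p\ge1$. The new part of that theorem is \eqref{jensen}, which replaces convexity when $p<1$. On a general strongly pseudoconvex domain the Bergman kernel may have zeros.

\subsection{Organization of the paper}
Section \ref{background} collects estimates that are uniform over domains close to the ball. Theorem \ref{ball} is proved in Section \ref{near}. There we write $\mu_a$ as a measure that satisfies \eqref{jensen} with a gain, plus a small error that annihilates pluriharmonic functions. A weighted Poincar\'e inequality for $\del\bdel$ shows that the gain absorbs the error. Section \ref{boundary} deduces Theorem \ref{main} by localization, and Section \ref{line} proves Theorem \ref{bundle}.

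\section{Background materials}\label{background}

\subsection{Regularity}
We use two classical facts about a smooth bounded strongly pseudoconvex domain $\Omega$. By Kerzman \cite{Ke}, $K_\Omega(\zeta,z)$ is smooth on $\overline\Omega\times\overline\Omega$ away from the boundary diagonal. By Kohn (see \cite{FK}), for every $m$ there is $m'$ such that each $\bdel$-closed $(0,1)$-form $\alpha$, smooth on $\overline\Omega$, equals $\bdel u$ for some $u$ with $\|u\|_{C^m}\le C\|\alpha\|_{C^{m'}}$.

\subsection{Domains close to the ball}
Until the end of Section \ref{near} we assume $\|\rho-\rho_0\|_{C^5}\le\eps$, with $\eps$ small in terms of $n$. All constants, including those in $O(\cdot)$ and $\approx$, depend only on $n$. The domain $D$ is convex. Put $\delta=-\rho$, and for $\zeta,\eta\in\overline D$ and $h=\zeta-\eta$ define
\[
\Lambda(\zeta,\eta)=\delta(\eta)-\sum_j\rho_j(\eta)h_j,\qquad
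\Phi(\zeta,\eta)=\Lambda(\zeta,\eta)-\frac12\sum_{j,k}\rho_{jk}(\eta)h_jh_k,
\]
where $\rho_j=\del\rho/\del\zeta_j$, and so on. For $\rho_0$ both functions equal $1-\langle\zeta,\eta\rangle$. Taylor's formula gives
\begin{equation}\label{taylor}
\begin{gathered}
2\re\Phi=\delta(\zeta)+\delta(\eta)+(1+O(\eps))|h|^2,\\
\Phi(\zeta,\eta)-\overline{\Phi(\eta,\zeta)}=O(\eps|h|^3),\qquad \Lambda-\Phi=O(\eps|h|^2).
\end{gathered}
\end{equation}
Hence $d=|\Phi|$ satisfies
\begin{equation}\label{size}
d(\zeta,\eta)\approx d(\eta,\zeta)\approx|\Lambda|\approx\delta(\zeta)+\delta(\eta)+|h|^2+\Big|\sum_j\rho_j(\eta)h_j\Big|.
\end{equation}

Let $g$ be the K\"ahler metric with form $\omega=i\del\bdel(-\log\delta)$, so that $g_{j\bar k}=\rho_{j\bar k}/\delta+\rho_j\rho_{\bar k}/\delta^2$. Put $\Delta=\sum g^{j\bar k}\del_j\bdel_k$ and $d\lambda=\det(g_{j\bar k})\,dV$. Let $H=(\rho_{j\bar k})$ and $J=\delta+|\del\rho|_H^2=1+O(\eps)$. Inverting a rank one perturbation, we find for $(1,0)$-forms
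\begin{equation}\label{inverse}
|\alpha|_g^2=\delta\big(|\alpha|_H^2-J^{-1}|\langle\alpha,\del\rho\rangle_H|^2\big),\qquad d\lambda=(1+O(\eps))\,\delta^{-n-1}dV.
\end{equation}
In particular $|\alpha|_g\approx\delta|\alpha|+\delta^{1/2}|\alpha\wedge\bdel\rho|$ for $(0,1)$-forms. We write $g_0$ for the metric associated with $\rho_0$. It is invariant under the automorphisms of $\B$.

\begin{lemma}\label{compare}
There is a diffeomorphism $\Psi:\overline D\to\overline\B$ with $\|\Psi-\mathrm{id}\|_{C^2}=O(\eps)$ and
\[
1-|\Psi|^2\approx\delta,\qquad\Psi^*g_0\approx g,\qquad|1-\langle\Psi(\zeta),\Psi(\eta)\rangle|\approx d(\zeta,\eta).
\]
\end{lemma}

\begin{proof}
Project the hypersurfaces $\{\rho_0+s(\rho-\rho_0)=0\}$, $0\le s\le1$, radially to the sphere. Their complex tangent bundles give a family of contact structures. The vector field in Moser's proof of Gray's theorem \cite[Theorem 2.2.2]{Ge} is $O(\eps)$ in $C^2$. Its flow gives a diffeomorphism $\del D\to\del\B$ that preserves complex tangent spaces and is within $O(\eps)$ of the identity in $C^2$. For $n=1$ the radial projection is enough. Extend the displacement radially, with a cutoff, to obtain $\Psi$. The first comparison is then clear.

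At a boundary point, the real linear maps $Y\mapsto\del\rho(Y)$ and $Y\mapsto\del\rho_0(\Psi_*Y)$ have the same kernel, and both are uniformly nondegenerate on its orthogonal complement. Moving to an interior point changes them by $O(\delta|Y|)$. Therefore, on all of $\overline D$,
\[
|\del\rho_0(\Psi_*Y)|+\delta|Y|\approx|\del\rho(Y)|+\delta|Y|.
\]
This gives the second comparison. Together with \eqref{size} and $\Psi(\zeta)-\Psi(\eta)=\Psi_*h+O(|h|^2)$, it gives the third.
\end{proof}

From the corresponding facts on the ball \cite[Chapter 5]{Ru} we get
\begin{equation}\label{quasi}
d(\zeta,a)\le C\big(d(\zeta,\eta)+d(\eta,a)\big),\qquad\operatorname{vol}\{\eta\in D:d(\zeta,\eta)<t\}\le Ct^{n+1}.
\end{equation}

\subsection{An $L^1$ estimate for $\bdel$}
The next estimate is of the type proved by Dautov and Henkin \cite{DH}. We need a uniform constant, so we derive it from an explicit formula.

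\begin{lemma}\label{dbar}
If $\alpha$ is a $\bdel$-closed $(0,1)$-form, smooth on $\overline D$, then $\alpha=\bdel u$ with $\int_D|u|\,dV\le C\int_D|\alpha|_g\,dV$.
\end{lemma}

\begin{proof}
By the weighted formula of Berndtsson and Andersson \cite{BA} for convex domains, a solution is
\[
u(\zeta)=\sum_{k=0}^{n-1}c_{n,k}\int_D\Big(\frac{\delta(\eta)}{\Lambda(\zeta,\eta)}\Big)^{3+k}
\frac{\alpha\wedge s\wedge(\bdel s)^{n-1-k}\wedge\big(\bdel(\del\rho/\delta)\big)^k}{|h|^{2n-2k}},
\]
where $s=\del_\eta|h|^2$, all forms are in $\eta$, and the $c_{n,k}$ are numerical constants. The $k$th integrand is at most
\[
C\,\frac{\delta^3|\alpha|+k\,\delta^2|\alpha\wedge\bdel\rho|}{d(\zeta,\eta)^{3+k}\,|h|^{2n-2k-1}},
\]
with the numerator evaluated at $\eta$.

Fix $\eta$. By \eqref{size}, in suitable unitary coordinates the set $\{\zeta:d(\zeta,\eta)\le t\}$ lies in $\{|h_1|\le Ct,\ |h'|\le Ct^{1/2}\}$. The integral of $|h|^{2k+1-2n}$ over this set is at most $Ct$ for $k=0$, and at most $Ct^{k+3/2}$ for $k\ge1$. Summing over dyadic $t\ge c\,\delta(\eta)$, we bound the integral in $\zeta$ by $C(\delta|\alpha|+\delta^{1/2}|\alpha\wedge\bdel\rho|)\approx|\alpha|_g$.
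\end{proof}

\section{The sub-mean inequality near the ball}\label{near}

Fix $a\in D$ and put $c_n=\pi^n/n!$. Define
\begin{equation}\label{ma}
x(\zeta)=\frac{\delta(\zeta)\delta(a)}{|\Phi(\zeta,a)|^2},\qquad
dm_a=x^{n+1}d\lambda=(1+O(\eps))\frac{\delta(a)^{n+1}}{|\Phi(\zeta,a)|^{2n+2}}\,dV.
\end{equation}
By \eqref{taylor}, $0\le x\le1$. We need three lemmas. Their constants do not depend on $a$.

\begin{lemma}\label{kernel}
For all $\zeta\in D$ we have $c_nK_D(\zeta,a)=(1+O(\eps))\,\Phi(\zeta,a)^{-n-1}$.
\end{lemma}

\begin{lemma}\label{reference}
There is a real measure $\nu_a=(1+O(\eps))\,m_a$ of mass $c_n$ such that every plurisubharmonic $v\in C^\infty(\overline D)$ satisfies
\[
\int_Dv\,d\nu_a-c_nv(a)\ge c\int_D\Delta v\,dm_a,\qquad c>0.
\]
\end{lemma}

\begin{lemma}\label{poincare}
For every real $v\in C^\infty(\overline D)$ there is an integrable pluriharmonic function $v_0$ on $D$ with
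\[
\int_D|v-v_0|\,dm_a\le C\int_D|i\del\bdel v|_g\,dm_a.
\]
\end{lemma}

We first explain how they give the theorem.

\begin{proof}[Proof of Theorem \ref{ball}]
By Lemma \ref{kernel}, $k=K_D(\cdot,a)$ has no zeros and $c_n\mu_a=(1+O(\eps))m_a$. So $\sigma=c_n\mu_a-\nu_a$ satisfies $|\sigma|\le C\eps\,m_a$.

Let $v_0=\re f$ be pluriharmonic and smooth on $\overline D$. The reproducing property applied to $fk$ gives $\int v_0\,d\mu_a=v_0(a)$. Lemma \ref{reference} applied to $\pm v_0$ gives $\int v_0\,d\nu_a=c_nv_0(a)$. Thus $\int v_0\,d\sigma=0$. Since $D$ is convex and $\sigma$ has bounded density, dilation extends this to all integrable pluriharmonic $v_0$.

Now let $v\in C^\infty(\overline D)$ be plurisubharmonic, so that $|i\del\bdel v|_g\le C\Delta v$. With $v_0$ from Lemma \ref{poincare},
\[
c_n\Big(\int v\,d\mu_a-v(a)\Big)=\int v\,d\nu_a-c_nv(a)+\int(v-v_0)\,d\sigma\ge(c-C\eps)\int\Delta v\,dm_a.
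\]
This is nonnegative for small $\eps$. A general integrable $v$ is treated by dilating about $a$ and mollifying. These operations converge in $L^1$ and do not decrease the value at $a$. This proves \eqref{jensen}.

If $u$ is plurisubharmonic and $e^u$ is integrable, then \eqref{jensen} for $v=e^u/|k|^2$ reads $e^{u(a)}\le K_D(a)\int e^u\,dV$. Hence $K^+_D\le K_D$. The test function $f=2\log k$ gives $K^-_D\ge K_D$.

Finally, let $f$ be a minimizer for the exponent $p$, and put $v=|f|^{p/2}/|k|$. Then equality holds throughout $v(a)\le\int v\,d\mu_a\le(\int v^2\,d\mu_a)^{1/2}$. So $v$ is constant, which determines $f$.
\end{proof}

\subsection{Proof of Lemma \ref{kernel}}
Stability results of this kind are due to Greene and Krantz \cite{GK}. We give a direct proof by the method of Kerzman--Stein and Ligocka \cite{KS,Lig}.

Let $Q=\sum_j\big(\rho_j(\eta)+\frac12\sum_k\rho_{jk}(\eta)h_k\big)d\eta_j$, and define $A$ and $N$ by
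\[
A(\zeta,\eta)\,dV(\eta)=(2\pi i)^{-n}\big(\bdel_\eta(Q/\Phi)\big)^n,\qquad A=N/\Phi^{n+1}.
\]
The Cauchy--Fantappi\`e formula \cite{Ra} and Stokes' theorem show that $A$ reproduces holomorphic functions that are smooth on $\overline D$. It is holomorphic in $\zeta$. The numerator $N$ is a polynomial in $h$ and in the derivatives of $\rho$ of order at most three, and it equals $1/c_n$ for $\rho_0$. So $N-1/c_n=O(\eps)$ in $C^1$. Moreover $N(\eta,\eta)$ is real, because $A(\eta,\eta)\,dV=(\omega/2\pi)^n$. With \eqref{taylor}, it follows that $E(\zeta,\eta)=\overline{A(\eta,\zeta)}-A(\zeta,\eta)$ satisfies
\begin{equation}\label{Ebound}
|E|\le C\eps\,d^{-n-1/2},\qquad|\nabla_\eta E|\le C\eps\,d^{-n-2}.
\end{equation}

We also write $E$ for the integral operator with this kernel. Put $k=K_D(\cdot,a)$ and $k_0=\overline{A(a,\cdot)}$. The reproducing properties of $K_D$ and $A$ give $Ek=k_0-k$. So the bounded function $w=k-k_0$ solves
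\begin{equation}\label{weq}
w=-Ew-Ek_0.
\end{equation}
Use the norm $\|w\|=\sup_Dd(\cdot,a)^{n+3/4}|w|$. Fix $\zeta$ and let $r=d(\zeta,a)$. By \eqref{quasi}, every $\eta$ satisfies $d(\zeta,\eta)\ge cr$ or $d(\eta,a)\ge cr$, and $\int d^{-s}\,dV\le C$ for $s\le n+3/4$. Hence $\|Ew\|\le C\eps\|w\|$.

Since $\int k_0\,dV=1$, we have
\[
Ek_0(\zeta)=E(\zeta,a)+\int_D\big(E(\zeta,\eta)-E(\zeta,a)\big)k_0(\eta)\,dV(\eta),\qquad|k_0|\le Cd(a,\cdot)^{-n-1}.
\]
Let $W=\{\eta:d(a,\eta)<c'r^3\}$ with $c'$ small. For $\eta\in W$ we have $d(\zeta,\cdot)\ge r/2$ on the segment from $a$ to $\eta$. By \eqref{Ebound}, the integral over $W$ is at most
\[
C\eps r^{-n-2}\int_Wd(a,\eta)^{-n-1/2}\,dV\le C\eps r^{-n-1/2}.
\]
Outside $W$ we estimate the two terms separately. The term $E(\zeta,a)$, and the term $E(\zeta,\eta)$ on $\{d(\zeta,\eta)\ge cr\}$, contribute at most $C\eps r^{-n-1/2}\log(C/r)$. On $\{d(\zeta,\eta)<cr\}$ we have $|k_0|\le Cr^{-n-1}$, and the contribution is at most $C\eps r^{-n-1/2}$.

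Thus $\|Ek_0\|\le C\eps$, and \eqref{weq} gives $\|w\|\le C\eps$. Since $c_nk_0=(1+O(\eps))\Phi(\cdot,a)^{-n-1}$, the lemma follows.\qed

\subsection{Proof of Lemma \ref{reference}}
Here $\Phi=\Phi(\zeta,a)$, $\Lambda=\Lambda(\zeta,a)$, $h=\zeta-a$ and $\delta=\delta(\zeta)$. We claim that
\begin{equation}\label{eikonal}
\Delta\log x=-n,\qquad|\del\log x|_g^2=1-x+O(\eps).
\end{equation}
The first identity holds because $\Phi$ is holomorphic and has no zeros. For the second, put $y=\Phi-\delta$ and $\beta=\del\rho+\del\Phi$, so that $-\Phi\,\del\log x=\beta+y\,\del\rho/\delta$. Formula \eqref{inverse} gives
\[
|\Phi|^2|\del\log x|_g^2=\delta|\beta|_H^2+|y|^2-\delta J^{-1}\big|y-\langle\beta,\del\rho\rangle_H\big|^2.
\]
By Taylor's formula, $\beta_j=\sum_k\rho_{j\bar k}(\zeta)\bar h_k+O(\eps|h|^2)$. Using \eqref{taylor} we get
\[
\langle\beta,\del\rho\rangle_H=y+O(\eps|\Phi|),\qquad|\beta|_H^2=2\re\Phi-\delta-\delta(a)+O(\eps|\Phi|).
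\]
As $\delta\le C|\Phi|$, we conclude that $|\Phi|^2|\del\log x|_g^2=|\Phi|^2-\delta\,\delta(a)+O(\eps|\Phi|^2)$. This proves \eqref{eikonal}.

Fix a smooth nondecreasing function $\kappa$ on $(-\infty,1]$ that vanishes on $(-\infty,\frac12]$ and has $\int_0^1\kappa(s)(1-s)^{n-1}ds=1/n$. Define $F$ on $[0,1]$ by $F(0)=0$ and
\[
F'(x)=\frac{x^{n-1}}{(1-x)^n}\int_0^x(1-\kappa(s))(1-s)^{n-1}\,ds.
\]
The integral first increases and then decreases to zero at $x=1$, where it vanishes to order $n$. So $F'\ge0$, and $F(x)/x^{n+1}$ is smooth and positive on $[0,1]$. Differentiation gives
\[
x^2(1-x)F''+x(1-x-n)F'=x^{n+1}(1-\kappa).
\]
Therefore, by \eqref{eikonal}, the function $G=F(x)$ satisfies
\begin{equation}\label{G}
G\ge c\,x^{n+1},\qquad\Delta G\,d\lambda=(1-\kappa(x)+O(\eps))\,dm_a.
\end{equation}
For $v\in C^\infty(\overline D)$ we have Green's formula
\begin{equation}\label{green}
\int_Dv\,\Delta G\,d\lambda=\int_DG\,\Delta v\,d\lambda.
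\end{equation}
Indeed, $G$ is $\delta^{n+1}$ times a smooth function on $\overline D$, and the pullback of $\omega$ to $\{\delta=s\}$ is $i\del\bdel\rho/s$. So the boundary terms on this level set are $O(s)$.

It remains to supply the term $\kappa(x)\,m_a$. Let $\delta_a=2\re\Lambda-\delta(a)-|h|^2$. The set $\{\delta_a>0\}$ is a Euclidean ball of radius $R=1+O(\eps)$ containing $a$. Let $\tau$ map it biholomorphically onto $\B$ with $\tau(a)=0$. The usual formulas for automorphisms of the ball \cite[Chapter 2]{Ru} become
\[
1-|\tau|^2=\tilde x:=\frac{\delta_a\,\delta(a)}{|\Lambda|^2},\qquad|\det\tau'|^2=\frac{R^2\delta(a)^{n+1}}{|\Lambda|^{2n+2}}.
\]
By \eqref{taylor}, $\delta_a=\delta+O(\eps|h|^2)$, so $\tilde x=x+O(\eps)$ on $\overline D$. The connected set $\{|\tau|^2\le\frac12\}$ therefore misses $\del D$, and so it lies in $D$. The measure $d\nu'=\kappa(\tilde x)|\det\tau'|^2dV$ is supported in this set and equals $(\kappa(x)+O(\eps))\,dm_a$. It is the pullback of a radial measure of mass $c_n$. Hence $\int v\,d\nu'\ge c_nv(a)$ for plurisubharmonic $v$.

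By \eqref{G} and \eqref{green}, the measure $\nu_a=\nu'+(\Delta G)\lambda$ has the required properties.\qed

\subsection{Proof of Lemma \ref{poincare}}
As in the Henkin--Skoda theorem (see \cite{Sk,DH}), we solve $d$ and then $\bdel$.

Let $\theta$ be a closed real $2$-form, smooth on $\overline\B$. Its radial primitive is $\alpha_\zeta(Y)=\int_0^1\theta_{t\zeta}(\zeta,tY)\,dt$. Dilations contract $g_0$, and the vector $\zeta$ has length at most $C|\zeta|/(1-t|\zeta|)$ at $t\zeta$. Thus, for $|\xi|=1$ and $0<s<1$,
\[
|\alpha|_{g_0}(s\xi)\le C\int_0^s|\theta|_{g_0}(t\xi)\,\frac{dt}{1-t},\qquad\text{so}\qquad
\int_\B|\alpha|_{g_0}dV\le C\int_\B\frac{|\theta|_{g_0}}{|\zeta|^{2n-1}}\,dV.
\]
Conjugating by an automorphism, we may move the center to any $b$ with $|b|<\frac12$. This replaces the weight by $|\zeta-b|^{1-2n}$, whose average over $b$ is bounded. Hence some real primitive $\alpha$, smooth on $\overline\B$, satisfies $\int|\alpha|_{g_0}dV\le C\int|\theta|_{g_0}dV$.

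Compose $\Psi$ with an automorphism of $\B$ that sends $\Psi(a)$ to $0$. By Lemma \ref{compare} and \eqref{ma}, this map pulls $g_0$ back to a metric comparable to $g$, and pulls $dV$ back to a measure comparable to $m_a$. We obtain a real $1$-form $\alpha$, smooth on $\overline D$, with
\[
d\alpha=i\del\bdel v,\qquad\int_D|\alpha|_g\,dm_a\le C\int_D|i\del\bdel v|_g\,dm_a.
\]
Its part $\alpha^{0,1}$ is $\bdel$-closed. Apply Lemma \ref{dbar} to $\Phi(\cdot,a)^{-2n-2}\alpha^{0,1}$, and multiply the solution by $\Phi(\cdot,a)^{2n+2}$. This gives $u$ with $\bdel u=\alpha^{0,1}$ and $\int|u|\,dm_a\le C\int|\alpha|_g\,dm_a$. Now $d\alpha=\del\bdel(u-\bar u)$, so we can take $v_0=v-2\im u$.\qed

\section{Strongly pseudoconvex domains}\label{boundary}

\subsection{Construction of an inner domain}

\begin{lemma}\label{inner}
Let $\Omega$ be as in Theorem \ref{main} and let $\xi\in\del\Omega$. There are a domain $D$ as in Theorem \ref{ball}, an injective holomorphic map $\Gamma$ on a neighborhood of $\overline D$, and a neighborhood $U$ of $\xi$, such that $\Omega'=\Gamma(D)$ satisfies $\Omega'\subset\Omega$ and $\Omega'\cap U=\Omega\cap U$.
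\end{lemma}

\begin{proof}
Choose holomorphic coordinates $(w,z')$ centered at $\xi$ in which $\Omega=\{\varrho<0\}$, where
\[
\varrho=-\re w+|z'|^2+O(|w|^2+|w||z'|+|z'|^3).
\]
For small $s>0$ put
\[
\Gamma_s(\zeta)=\Big(s^2\frac{1-\zeta_1}{1+\zeta_1},\ \frac{s\zeta'}{1+\zeta_1}\Big),\qquad\varrho_s=s^{-2}|1+\zeta_1|^2\,\varrho\circ\Gamma_s.
\]
As $s\to0$, $\varrho_s\to\rho_0$ with all derivatives on compact subsets of $\{\zeta_1\ne-1\}$.

Fix a cutoff $0\le\chi\le1$ that equals $1$ near $e_1=(1,0,\dots,0)$ and is supported in $\{|\zeta-e_1|\le1\}$. Define
\[
\rho=\chi\varrho_s+(1-\chi)(\rho_0+\gamma).
\]
Choose first $\gamma>0$ and then $s$ so small that $\|\rho-\rho_0\|_{C^5}\le\eps_n$, and that $\varrho_s\le\rho_0+\gamma$ on the compact set $Z=\supp\chi\cup\{\rho_0\le-\gamma\}$. Then $\overline D\subset Z$, and $\varrho_s\le\rho$ on $Z$ with equality near $e_1$. So $\Gamma=\Gamma_s$ has the stated properties.
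\end{proof}

\subsection{Proof of Theorem \ref{main}}
The sub-mean inequality on balls shows that $K^+_\Omega$ is bounded on compact subsets of $\Omega$. It is therefore enough to work near a point $\xi\in\del\Omega$. Take $\Omega'$ and $U$ from Lemma \ref{inner} and write $K'=K_{\Omega'}$. Constants may now depend on $\Omega$ and $\xi$.

Under a biholomorphism, both $K^+$ and the diagonal Bergman kernel are multiplied by the squared modulus of the Jacobian. Also $K^+$ does not decrease when the domain shrinks. By Theorem \ref{ball},
\begin{equation}\label{upper}
K^+_\Omega(z)\le K^+_{\Omega'}(z)=K'(z),\qquad z\in\Omega'.
\end{equation}

For the lower bound, Lemma \ref{kernel} and \eqref{size} give
\begin{equation}\label{two}
c\le|K'(\zeta,z)|\le C|\zeta-z|^{-2n-2}.
\end{equation}
Since $\re\Phi>0$, the same lemma shows that the branch $\ell_z=\log K'(\cdot,z)$ which is real at $z$ has uniformly bounded imaginary part. By Kerzman's theorem, $\ell_z$ and its derivatives are uniformly bounded wherever $|\zeta-z|$ is bounded below.

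Take $\chi\in C_c^\infty(U)$ equal to $1$ on a ball $B(\xi,2r_0)$, and let $z\in\Omega\cap B(\xi,r_0)$. The forms $\ell_z\bdel\chi$ are $\bdel$-closed and are bounded in every $C^m(\overline\Omega)$, uniformly in $z$. By Kohn's theorem they equal $\bdel u_z$, with $u_z$ uniformly bounded in $C^{4n+4}(\overline\Omega)$. Near $z$ the function $u_z$ is holomorphic. After subtracting its Taylor polynomial of degree $4n+3$ at $z$, we may assume
\[
|u_z(\zeta)|\le C|\zeta-z|^{4n+4},\qquad\zeta\in\Omega.
\]
The function $f=2(\chi\ell_z-u_z)$ is holomorphic on $\Omega$, and $e^{f(z)}=K'(z)^2$. On $\Omega\cap B(\xi,2r_0)$ we get from \eqref{two}
\[
|e^f|\le|K'(\cdot,z)|^2\big(1+C|\zeta-z|^{4n+4}\big)\le|K'(\cdot,z)|^2+C.
\]
On the rest of $\Omega$ the function $f$ is uniformly bounded. Hence $\int_\Omega|e^f|\,dV\le K'(z)+C$, and
\[
K^-_\Omega(z)\ge\frac{K'(z)^2}{K'(z)+C}\ge K'(z)-C.
\]
Together with \eqref{upper}, this bounds $K^+_\Omega-K^-_\Omega$ near $\xi$.\qed

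\subsection{The error term on an annulus}\label{annulus}
Let $\Omega=\{q<|z|<1\}\subset\C$, and put
\[
T_\alpha(z)=\frac1{\pi|z|^2}\sum_{m\in\mathbb Z+\alpha}\frac{m|z|^{2m}}{1-q^{2m}},
\]
where the term $m=0$ is $1/(2\log(1/q))$. Expansion in Laurent monomials gives $K_\Omega=T_0$. Testing with functions $zf^2$ gives $K_{\Omega,1}\ge T_{1/2}$. Summing the geometric series, we find uniformly for $\frac12\le|z|<1$ and small $q$ that
\[
\pi|z|^2(T_{1/2}-T_0)=\frac{|z|}{2(1+|z|)^2}+O\Big(\frac1{\log(1/q)}\Big).
\]
So for small $q$ we have $\liminf_{|z|\to1}(K_{\Omega,1}-K_\Omega)>0$.

\section{Powers of a positive line bundle}\label{line}

We now prove Theorem \ref{bundle}. Taking $u=k^{-1}\log|s|^2_{h^k}$ shows that $B_{k,p}\le S_t$ for $t=kp/2$. We bound $S_t$ from above and $B_{k,p}$ from below. Fix a large integer $N$, and put $\tau=t^{-1/2}$ and $R=\log t$. All estimates are uniform in $x\in X$ and for $p$ in compact subsets of $(0,\infty)$.

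\subsection{A local normal form}
Choose coordinates $z$ and a frame $e_L$ at $x$, with uniform bounds, such that $\phi=|z|^2+O(|z|^3)$. Put $z=\tau\zeta$ and $\gamma=e^{-|\zeta|^2}$. On $|\zeta|\le3R$, Taylor expansion gives
\[
t^ne^{-t\phi}dV=\Big(1+\sum_{j=1}^N\tau^jP_j(\zeta)+O(\tau^N)\Big)\gamma\,d\zeta,
\]
where the $P_j$ are real polynomials and $d\zeta$ is Lebesgue measure.

For a Hermitian matrix function $Q$, let $\mathcal DQ=\sum_{\alpha,\beta}\del_\alpha\bdel_\beta(Q_{\alpha\beta}\gamma)$. The polynomials $\gamma^{-1}\del^I\bdel^J\gamma$ form a basis of all polynomials in $\zeta,\bar\zeta$. Those with $I=0$ are holomorphic, and those with $J=0$ are antiholomorphic. Hence every real polynomial $P$ has a decomposition
\[
P\gamma=(c-2\re f)\gamma+\mathcal DQ,
\]
with $c$ a real constant, $f$ a holomorphic polynomial vanishing at $0$, and $Q$ a polynomial matrix. Working modulo such divergences is similar to the use of negligible amplitudes in \cite{BBS}.

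We apply this decomposition successively to the coefficients of $\tau,\dots,\tau^N$. This produces $f=\sum_{j=1}^N\tau^jf_j$, $Q=\sum_{j=1}^N\tau^jQ_j$ and $c(\tau)=1+\sum_{j=1}^Nc_j\tau^j$, with $f$ holomorphic and $f(0)=0$, such that on $|\zeta|\le3R$
\begin{equation}\label{normal}
t^ne^{2\re f-t\phi}dV=M\,d\zeta,\qquad M=c(\tau)\gamma+\mathcal DQ+O(\tau^N)\gamma.
\end{equation}
The $f_j,Q_j,c_j$ depend on $x$ but not on $t$ or $p$. In this region $f$, $Q$ and their first two derivatives are $O(\tau R^C)$.

\subsection{The upper bound}
Let $\chi$ equal $1$ on $|\zeta|\le R$, equal $\frac12$ on $R<|\zeta|\le3R$, and vanish elsewhere. Let $0\le\chi_1\le1$ be a smooth cutoff at scale $R$, equal to $1$ on $|\zeta|\le R$ and supported in $|\zeta|\le2R$. Put
\[
\nu=c(\tau)\chi\gamma+\mathcal D(\chi_1Q).
\]
On $R<|\zeta|\le3R$ we have $\nu=(\frac12+o(1))\gamma$ and $M=(1+o(1))\gamma$. Together with \eqref{normal}, this gives for large $t$
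\begin{equation}\label{dominate}
0\le\nu\le(1+C\tau^N)M,\qquad\int\nu\,d\zeta=\pi^nc(\tau)+O(\tau^N).
\end{equation}

Let $v$ be smooth and plurisubharmonic near $\{|\zeta|\le3R\}$, and let $\Delta_0$ be the Euclidean Laplacian. Jensen's formula for spherical means and integration by parts give
\begin{equation}\label{flat}
\int(v-v(0))\,\nu\,d\zeta=c(\tau)\int G\,\Delta_0v\,d\zeta+\int\chi_1\gamma\sum Q_{\alpha\beta}\,\del_\alpha\bdel_\beta v\,d\zeta,
\end{equation}
where
\[
G(\zeta)=\int_{|\zeta|}^\infty r^{1-2n}\int_r^\infty\chi(s)e^{-s^2}s^{2n-1}\,ds\,dr\ge0.
\]
Restricting the integration to $|\zeta|\le r\le s\le|\zeta|+1/R$ shows that $G\ge e^{-5}\gamma/(4R^2)$ on $|\zeta|\le2R$. The last integrand in \eqref{flat} is supported there and is bounded by $C\tau R^C\gamma\,\Delta_0v$. So \eqref{flat} is nonnegative for large $t$. By mollification, $v(0)\int\nu\le\int v\nu$ for every function $v$ that is plurisubharmonic near $\{|\zeta|\le3R\}$.

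Take $v=\exp(t(u+\phi)-2\re f)$, where $u$ is a competitor for $S_t(x)$. Then $v(0)=e^{tu(x)}$ and $vM\,d\zeta=t^ne^{tu}dV$. From \eqref{dominate} we obtain
\begin{equation}\label{Supper}
S_t(x)\le\frac{t^n}{\pi^nc(\tau)}(1+C\tau^N).
\end{equation}

\subsection{The lower bound}
We use a peak section as in \cite{Ti}. Let $s_0=\chi_1e^{2f/p}e_L^k$, so that $|s_0|^p_{h^k}=\chi_1^pe^{2\re f-t\phi}$. The form $\bdel s_0$ is supported where $|\zeta|\ge R$, so it is uniformly $O(k^{-\infty})$. H\"ormander's $L^2$ estimate and the interior estimate for $\bdel$ on balls of radius $k^{-1/2}$ give $s\in H^0(X,L^k)$ with $\sup|s-s_0|_{h^k}=O(k^{-\infty})$. Since $\int_{\C^n}\mathcal DQ\,d\zeta=0$, formula \eqref{normal} yields
\[
|s(x)|^p_{h^k}=1+O(k^{-\infty}),\qquad t^n\int_X|s|^p_{h^k}\,dV=\pi^nc(\tau)+O(\tau^N).
\]
Combined with \eqref{Supper}, this shows that both $B_{k,p}(x)$ and $S_t(x)$ equal
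\[
\frac{t^n}{\pi^nc(\tau)}\big(1+O(\tau^N)\big).
\]
The polynomial $c(\tau)$ does not depend on $p$. The case $p=2$ therefore identifies its reciprocal with $1+\sum_jb_j(x)\tau^{2j}$ modulo $\tau^N$. Taking $N=2m$ proves the expansion of $B_{k,p}$. For an arbitrary large real $t$, take $k=\lceil t\rceil$ and $p=2t/k\in[1,2]$ to obtain the expansion of $S_t$.\qed

\end{document}
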